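\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}

\title[Weighted endpoint bounds for planar rough operators]{The sharp logarithmic exponent for weighted endpoint bounds of planar rough singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
Let $\Omega\in L(\log L)^\alpha(S^1)$. We study the rough maximal operator $M_\Omega$ and, for odd $\Omega$, the maximal truncation $T_\Omega^\ast$, with the $A_1$-type weights attached to $\Omega$ by the method of rotations. For these weights the strong $L^p$ bounds require only $\Omega\in L^1$. We prove that the weighted weak-type $(1,1)$ estimate holds if $\alpha>1/2$ and can fail if $\alpha<1/2$. More generally, the weighted weak-type $L(\log L)^\beta$ estimate, $0\le\beta<1$, holds if
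\[
 2\alpha+\beta>1
\]
and can fail if $2\alpha+\beta<1$. The positive result follows from a Fefferman--Stein inequality for arbitrary weights. Its proof rests on the fact that shortening a tube, while keeping its width, enlarges the set of directions that it contains. The counterexamples use a Cantor set of directions whose tubes tile at selected times, except in one generation.
\end{abstract}

\maketitle

\section{Introduction and main results}

For $\Omega\in L^1(S^1)$, consider the rough maximal operator
\[
 M_\Omega f(z):=\sup_{\rho>0}\frac1{\rho^2}\int_{|y|<\rho}|\Omega(y/|y|)|\,|f(z-y)|\,dy
\]
and the maximal truncation
\[
 T_\Omega^\ast f(z):=\sup_{\varepsilon>0}\left|\int_{|y|>\varepsilon}\frac{\Omega(y/|y|)}{|y|^2}f(z-y)\,dy\right|,
 \qquad z\in\R^2 .
\]
By the method of rotations of Calder\'on and Zygmund \cite{CZ}, $M_\Omega$ is bounded on $L^p$, $1<p<\infty$, and so is $T_\Omega^\ast$ when $\Omega$ is odd. The method breaks down at $p=1$ because weak $L^1$ is not normable. The endpoint problem is to find how much more than integrability must be asked of $\Omega$.

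After the planar results of Christ \cite{Ch} and Hofmann \cite{H1}, the condition $\Omega\in L\log L$ was shown to imply weak type $(1,1)$ in every dimension. This is due to Christ and Rubio de Francia \cite{CR} for $M_\Omega$ and, for mean-zero kernels, to Seeger \cite{Se} for the singular integral and to Lai \cite{Lai} for its maximal truncation. Chen, Ji, and Wang \cite{CJW} recently answered a question of Stein by showing that $\Omega\in L^1$ does not suffice for $M_\Omega$. They also proved that $L(\log L)^{1/2}$ suffices for $M_\Omega$ in the plane. Zheng and Jiang \cite{ZJ} gave odd counterexamples in $L(\log\log L)^a$, $a<1$, and asked for the range of exponents $\alpha$ for which $L(\log L)^\alpha$ is sufficient. See \cite{ZJ} also for other recent counterexamples.

Weighted endpoint estimates go back to Hofmann \cite{H2}, Vargas \cite{Va}, and Fan and Sato \cite{FSa}. For the singular integral they also follow from the sparse bounds of Conde-Alonso, Culiuc, Di Plinio, and Ou \cite{CCDO}. Building on \cite{DHL,Lai}, Wu \cite{Wu} proved $(1,p)$-sparse bounds for $T_\Omega^\ast$. These give weak type $(1,1)$ for $\Omega\in L^{q,1}\log L$ and $w\in A_1\cap RH_{q'}$. All these weighted results assume at least $\Omega\in L\log L$. In this paper we go below $L\log L$ and determine the critical exponent of the weighted problem in the plane.

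For $\theta\in S^1$, let $M^\theta$ be the maximal operator over rectangles whose longer side is parallel to $\theta$. Given $\alpha\ge0$ and a nonzero $\Omega\in L(\log L)^\alpha(S^1)$, set
\[
 \mathcal Ng:=\int_{S^1}|\Omega(\theta)|\log^\alpha(e+|\Omega(\theta)|)\,M^\theta g\,d\sigma(\theta).
\]
We write $w\in A_1^\alpha(\Omega)$ if $\mathcal N(w^r)\le Cw^r$ almost everywhere for some $r>1$ and $C<\infty$. This is the form of the $A_1$ condition that suits the method of rotations. For such weights the one-dimensional theory and Jensen's inequality give the $L^p(w)$ bounds, $1<p<\infty$, already when $\alpha=0$. The class is large. Since $\mathcal N$ is bounded on $L^q$ for all $q>1$, the Rubio de Francia algorithm majorizes every $L^q$ function by a weight in $A_1^\alpha(\Omega)$ of comparable norm.

\begin{thm}\label{thm:main}
Let $\alpha\ge0$ and $0\le\beta<1$. Consider the inequality
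\begin{equation}\label{eq:main}
 w(\{\mathcal Tf>\lambda\})\le C\int_{\R^2}\frac{|f|}\lambda\log^\beta\Bigl(e+\frac{|f|}\lambda\Bigr)\,w ,
\end{equation}
with $C$ independent of $\lambda>0$ and of the bounded, compactly supported function $f$.
\begin{enumerate}
\item Let $2\alpha+\beta>1$. For every $\Omega\in L(\log L)^\alpha(S^1)$ and every $w\in A_1^\alpha(\Omega)$, \eqref{eq:main} holds for $\mathcal T=M_\Omega$. If $\Omega$ is odd, it also holds for $\mathcal T=T_\Omega^\ast$.
\item Let $2\alpha+\beta<1$. There are an odd $\Omega\in L(\log L)^\alpha(S^1)$ and a weight $w\in A_1^\alpha(\Omega)$ for which \eqref{eq:main} fails both for $M_\Omega$ and for $T_\Omega^\ast$.
\end{enumerate}
\end{thm}

For $\beta=0$, the theorem says that the critical exponent for weighted weak type $(1,1)$ is $\alpha=1/2$. For $\alpha=0$, it says that with an integrable kernel no class $L(\log L)^\beta$, $\beta<1$, is admissible for $f$. The first part follows from an inequality for arbitrary weights, in which $M$ is the Hardy--Littlewood maximal operator.

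\begin{thm}[Fefferman--Stein inequality]\label{thm:FS}
Let $0\le\beta<1$, $2\alpha+\beta>1$, $r>1$, and let $\Omega$ and $\mathcal T$ be as in Theorem~\ref{thm:main}(1). Then, for every weight $w$,
\[
 w(\{\mathcal Tf>\lambda\})\lesssim_{\Omega,\alpha,\beta,r}
 \int_{\R^2}\frac{|f|}\lambda\log^\beta\Bigl(e+\frac{|f|}\lambda\Bigr)\bigl(M\mathcal N(w^r)\bigr)^{1/r}.
\]
\end{thm}

Indeed, $M\lesssim_\Omega\mathcal N$, so the majorant is at most $Cw$ when $\mathcal N(w^r)\lesssim w^r$. Some weights are admissible for every kernel.

\begin{cor}\label{cor:power}
Let $\alpha>1/2$ and $\Omega\in L(\log L)^\alpha(S^1)$. Let $w(z)=|z|^{-a}$ with $0\le a<1$, or $w(z)=w_0(z\cdot\theta)$ with $w_0\in A_1(\R)$ and $\theta\in S^1$. Then $M_\Omega$ maps $L^1(w)$ to $L^{1,\infty}(w)$, and so does $T_\Omega^\ast$ if $\Omega$ is odd.
\end{cor}

\begin{proof}
For $r$ close to $1$, the restrictions of $w^r$ to lines are $A_1$ weights with a uniform constant. Hence $M^{\theta'}(w^r)\lesssim w^r$ uniformly in $\theta'$, and Theorem~\ref{thm:main} applies with $\beta=0$. The estimate extends to $L^1(w)$ by density and sublinearity.
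\end{proof}

We do not decide the critical line $2\alpha+\beta=1$, and our arguments are planar. The weight in Theorem~\ref{thm:main}(2) is not constant, so we make no claim about the critical exponent for Lebesgue measure.

\medskip
\noindent\textit{Outline of the proof.}
Consider the part of $\Omega$ of height at most $2^N$. After a Calder\'on--Zygmund decomposition, only $O(N)$ scales above each atom matter. Estimating each of them in $L^1$ leads to $L\log L$. We instead use $m=\sqrt N$ as a second parameter.

For each point and direction we find the longest tube that carries too much mass. Shorter segments lie in an exceptional set, and the next $m$ scales are estimated in $L^1$. At the remaining scales we divide the $O(N)$ relevant eccentricities into $O(N/m)$ groups of $m$. A tube of the largest eccentricity in a group is a union of shorter tubes of the same width and of the smallest eccentricity. This bounds its density from above. Tubes of low density are negligible by orthogonality. The two thresholds differ only by a power of $N$, so the method of rotations estimates each group in $L^1(w)$ at the price of $\log^2N$. The total cost is $m+(N/m)\log^2N$.

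The division into an exceptional range, an $L^1$ range, and an $L^2$ range follows the scheme of Seeger, Tao, and Wright \cite{STW}. The orthogonality of planar tubes goes back to C\'ordoba \cite{Co}, and a selection of rays for each bad cube is used in \cite{CJW}. Our use of the Rademacher--Menshov inequality for maximal truncations comes from \cite{KL,Lai,Wu}. Digit constructions for unweighted counterexamples appear in \cite{CJW,ZJ}.

Section~\ref{sec:prelim} contains the dyadic model and two lemmas on tubes. Section~\ref{sec:upper} proves Theorem~\ref{thm:FS}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:main}(2).

\section{Preliminaries}\label{sec:prelim}

In Sections~\ref{sec:prelim} and \ref{sec:upper}, implicit constants may depend on $\Omega,\alpha,\beta,r$, but not on $w$ or $f$. We use the following standard facts, in dimensions one and two; see \cite{Gr}.
\begin{itemize}
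\item If $0<\vartheta<1$ and $Mg\not\equiv\infty$, then $(Mg)^\vartheta\in A_1$, with a constant depending only on $\vartheta$.
\item $w(\{Mg>\lambda\})\lesssim\lambda^{-1}\int|g|Mw$ for every weight $w$.
\item Maximal truncations of Calder\'on--Zygmund operators are bounded on $L^2(w)$, and from $L^1(w)$ to $L^{1,\infty}(w)$, for $w\in A_1$.
\end{itemize}
We also use Stein--Weiss interpolation with change of measure \cite{SW}, and the Rademacher--Menshov inequality in the following form (see \cite[Section~2.4]{Wu}). If $\|\sum_{i\le n}\pm F_i\|_2\le B$ for all choices of signs, then $\|\max_{k\le n}|\sum_{i\le k}F_i|\|_2\lesssim B\log(2+n)$.

\subsection{Notation and the dyadic model}
We write $z=(t,x)$ and call $t$ the time. By symmetry it suffices to treat the directions $\pm\theta_v$, where $\theta_v=(1,v)/\sqrt{1+v^2}$ and $|v|\le1$.

Let $\psi$ be a smooth real function supported in $\{1/16\le|u|\le1\}$ with $\int\psi=0$, and put $\psi_j=2^{-j}\psi(2^{-j}\cdot)$. For $\omega\in L^1[-1,1]$, define measures $k_{j,v}$ and kernels $K_j$ by
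\[
 k_{j,v}*f(z)=\int f\bigl(z-u(1,v)\bigr)\psi_j(u)\,du,\qquad
 K_j=\int k_{j,v}\,\omega(v)\,dv .
\]
Thus $K_j(u,y)=\psi_j(u)|u|^{-1}\omega(y/u)$. Our model operator is
\[
 S^\ast f:=\sup_{J\in\mathbb Z}\Bigl|\sum_{j\ge J}K_j*f\Bigr|.
\]

To treat $M_\Omega$, take $\omega(v)=|\Omega(\theta_v)|+|\Omega(-\theta_v)|$ and $\psi(u)=2\chi_0(2u)-\chi_0(u)$. Here $\chi_0\ge0$ is smooth, supported in $\{1/8\le|u|\le1\}$, and positive on $\{1/4\le|u|\le1/2\}$. The sum telescopes, so these directions contribute $O(S^\ast|f|)$ to $M_\Omega f$. To treat $T_\Omega^\ast$ with $\Omega$ odd, take $\omega(v)=\Omega(\theta_v)/(1+v^2)$ and an odd $\psi$ with $\sum_j\psi_j(u)=1/u$. Passing to smooth truncations costs $O(M_\Omega f)$. It is therefore enough to prove Theorem~\ref{thm:FS} for $S^\ast$.

Fix $w$ and $r$, and set
\[
 W_v:=(M^{\theta_v}w^r)^{1/r},\qquad \W:=(M\mathcal N(w^r))^{1/r}.
\]
We may assume that $\W\not\equiv\infty$, so that $\W\in A_1$. With $\gamma:=|\omega|\log^\alpha(e+|\omega|)$, we have almost everywhere
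\begin{equation}\label{eq:W}
 Mw\lesssim\W,\qquad \int W_v^r\,\gamma(v)\,dv\lesssim\W^r,\qquad \int W_v\,\gamma(v)\,dv\lesssim\W .
\end{equation}

\subsection{Tubes}
For $j\in\mathbb Z$ and $0\le l\le\infty$, let
\[
 T_v(j,l):=\{(u,y):|u|\le2^j,\ |y-uv|\le2^{j-l}\}.
\]
We write $\langle h\rangle_T$ for the average of $|h|$ over $T$. When $l=\infty$ the tube is a segment, and the average is taken with respect to length.

Fix an even real Schwartz function $\phi$ on $\R$ such that $\widehat\phi=1$ on $[-1,1]$ and $\widehat\phi=0$ outside $[-2,2]$. Let $P_k$ be convolution in $x$ with $2^{-k}\phi(2^{-k}\cdot)$. For integers $l\ge0$, set
\[
 k_{j,v}^l:=P_{j-l}k_{j,v},\qquad d^l_{j,v}:=k^l_{j,v}-k^{l-1}_{j,v},
\]
with the conventions $k^{-1}_{j,v}:=0$ and $k^\infty_{j,v}:=k_{j,v}$. For finite $l$, both $|k^l_{j,v}|$ and $2^{j-l}|\nabla k^l_{j,v}|$ are bounded by a multiple of
\[
 \Phi^l_{j,v}(u,y):=2^{l-2j}\one_{\{|u|\le2^{j+1}\}}(1+2^{l-j}|y-uv|)^{-4}.
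\]
A dyadic decomposition in $|y-uv|$ gives, for $\rho\ge1$,
\begin{equation}\label{eq:kernel-weight}
\begin{gathered}
 \int\Phi^l_{j,v}(\cdot-z)\,w^r\lesssim W_v(z)^r,\qquad
 \int\Phi^l_{j,v}(\cdot-z)\,w\lesssim W_v(z),\\
 \int_{(z+\rho T_v(j,l))^c}\Phi^l_{j,v}(\cdot-z)\,w\lesssim\rho^{-1}W_v(z).
\end{gathered}
\end{equation}
By Lebesgue differentiation, these bounds also hold with $|k_{j,v}|$ in place of $\Phi^l_{j,v}$, for almost every $z$.

We often use the following covering observation. Suppose that $j'\le j$ and $j'-l'\le j-l$. Then
\begin{equation}\label{eq:cover}
 \sup_{z\in X}\langle h\rangle_{z+T_v(j',l')}\le\tau
 \quad\Longrightarrow\quad
 \Phi^l_{j,v}*(|h|\one_X)\lesssim\tau .
\end{equation}
Indeed, tile the plane by translates of $\frac12T_v(j',l')$. A tile that contains some $z\in X$ lies in $z+T_v(j',l')$, so $|h|\one_X$ has average at most $4\tau$ on every tile. When $l=l'=\infty$, the same statement holds with $|k_{j,v}|$ in place of $\Phi^l_{j,v}$.

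\subsection{Almost orthogonality}
\begin{lem}\label{lem:pair}
Let $j'\le j$ and $l,l'\ge1$. For $z=(t,x)$ and $z'=(t',x')$, put $\eta:=x'-x-v(t'-t)$. Then
\[
 \bigl|\langle d^l_{j,v}(\cdot-z),d^{l'}_{j',v'}(\cdot-z')\rangle\bigr|
 \lesssim2^{l-2j}(1+2^{l'}|v-v'|)^{-4}(1+2^{l-j}|\eta|)^{-4}.
\]
The left side vanishes unless $|t-t'|\le2^{j+1}$ and $|(j-l)-(j'-l')|\le1$. The estimate also holds if $j=j'$ and $l=l'=0$.
\end{lem}

\begin{proof}
The vanishing follows from the supports in time and in the frequency dual to $x$. Put $k=j-l$. After integration in $x$, the inner product becomes
\[
 \int\psi_j(u+t'-t)\,\psi_{j'}(u)\,2^{-k}\Gamma\bigl(2^{-k}(\eta+u(v'-v))\bigr)\,du ,
\]
where $\Gamma$ belongs to a fixed finite family of Schwartz functions. Let $\rho=2^{j'-k}|v-v'|$, so that $\rho\simeq2^{l'}|v-v'|$. If $\rho\le2$, which covers the case $l=l'=0$, take absolute values.

Otherwise $\widehat\Gamma$ vanishes near the origin, so $\Gamma$ has Schwartz primitives of all orders. Eight integrations by parts give the bound
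\[
 2^{-j-k}\rho^{-8}\sup_{|u|\le2^{j'}}\bigl(1+2^{-k}|\eta+u(v'-v)|\bigr)^{-4}
 \lesssim2^{-j-k}\rho^{-4}(1+2^{-k}|\eta|)^{-4}.\qedhere
\]
\end{proof}

\subsection{An $L^1$ estimate in one direction}
The next lemma gives a norm estimate, which can therefore be integrated in the direction.

\begin{lem}\label{lem:one}
Fix $v$, $l\in\{0,1,\dots,\infty\}$, $\tau>0$, $K\ge N\ge4$, and $h\in L^1$. For each $z$, let $\mathcal J(z)$ be an interval of integers depending measurably on $z$, and suppose that all these intervals lie in one interval of length $200N$. Put $h_j:=h\one_{\{j\in\mathcal J(\cdot)\}}$. Assume that
\begin{enumerate}
\item $|k^l_{j,v}|*|h_j|\lesssim K\tau$ for every $j$;
\item if $\mathcal J(z)\ne\emptyset$, then $\langle h\rangle_{z+T_v(\kappa,l)}>\tau$ for some $\kappa\ge\max\mathcal J(z)$.
\end{enumerate}
Then
\[
 \Bigl\|\sup_J\Bigl|\sum_{j\ge J}k^l_{j,v}*h_j\Bigr|\Bigr\|_{L^1(w)}\lesssim\log N\log K\int|h|W_v .
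\]
\end{lem}

\begin{proof}
Let $M_T$ be the maximal operator over translates and dilates of $T_v(0,l)$. For finite $l$, a linear change of variables turns $M_T$ into $M$ and $k^l_{j,v}$ into the dyadic dilates of the mean-zero function $\psi\otimes\phi$. For $l=\infty$ we work on each line of slope $v$. In both cases $(M_Tw^r)^{1/r}$ is an $A_1$ weight for this geometry, and it lies between $w$ and $CW_v$.

Let $O=\{M_Th>\tau/(4N^2)\}$, so that $w(O)\lesssim N^2\tau^{-1}\int|h|W_v$. By (2), $O$ contains $z+NT_v(j,l)$ whenever $j\in\mathcal J(z)$. By \eqref{eq:kernel-weight}, each of the $O(N)$ scales contributes $O(N^{-1}\int|h|W_v)$ to the integral over $O^c$.

On $O$, split each $\mathcal J(z)$ into $O(\log N)$ dyadic intervals of integers. For each of the $O(N)$ dyadic intervals $\mathcal D$ that can occur, let $h_{\mathcal D}$ be the restriction of $h$ to the points whose splitting uses $\mathcal D$. Then $\sum_{\mathcal D}|h_{\mathcal D}|\lesssim|h|\log N$, and our function is at most $\sum_{\mathcal D}F_{\mathcal D}$, where
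\[
 F_{\mathcal D}:=\sup_J\Bigl|\sum_{j\in\mathcal D,\,j\ge J}k^l_{j,v}*h_{\mathcal D}\Bigr|.
\]
By (1), $F_{\mathcal D}\lesssim NK\tau$. By the weighted Calder\'on--Zygmund theory, $w(\{F_{\mathcal D}>\lambda\})\lesssim\lambda^{-1}\int|h_{\mathcal D}|W_v$. Integrating over $\tau N^{-3}\le\lambda\le CNK\tau$ gives
\[
 \int_OF_{\mathcal D}\,w\lesssim\tau N^{-3}w(O)+\log K\int|h_{\mathcal D}|W_v .
\]
Summing over $\mathcal D$ completes the proof.
\end{proof}

\section{The weighted endpoint estimate}\label{sec:upper}

\subsection{The Calder\'on--Zygmund decomposition}
By homogeneity in $f$ and in $w$, we may assume that
\[
 \int|f|\log^\beta(e+|f|)\,\W=1,
\]
and it suffices to show that $w(\{S^\ast f>2\})\lesssim1$.

Let $f=g+b$, $b=\sum_Qb_Q$, be the dyadic Calder\'on--Zygmund decomposition at height $1$. Thus $|g|\le4$, $\int b_Q=0$, $\|b_Q\|_1\le8|Q|$, and $|Q|\le\int_Q|f|$. Since $\W\in A_1$ and $Mw\lesssim\W$,
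\begin{equation}\label{eq:CZ}
 \int|g|\W+\int|b|\log^\beta(e+|b|)\,\W+\sum_Q|Q|\inf_QMw\lesssim1 .
\end{equation}
Apply the weighted $L^2$ inequality on each line of slope $v$, followed by Cauchy--Schwarz in $v$. This gives
\[
 \|S^\ast g\|_{L^2(w)}^2\lesssim\iint|g|^2W_v\,|\omega(v)|\,dv\,dz\lesssim1 .
\]

For $z\in Q$, define $i(z)$ by $\ell(Q)=2^{i(z)}$. The scales $j\le i(z)$ contribute only on $\bigcup_Q3Q$, which has $w$-measure $O(1)$. We discard them, and call $s=j-i(z)\ge1$ the \emph{separation}.

Put $p=2-1/r$. We say that a function $F$ has \emph{size} at most $\varepsilon$ if $|F|\le U+V$ outside a set $E$, where
\[
 w(E)+\|U\|_{L^1(w)}+\|V\|_{L^p(w)}\le\varepsilon .
\]
Size is countably subadditive, and a function of size $O(1)$ satisfies $w(\{|F|>1\})\lesssim1$.

Let $m$ range over $2,4,8,\dots$ and put $N=m^2$. Let $\omega_N$ be the restriction of $\omega$ to $\{2^{N/4}<|\omega|\le2^N\}$, with the lower bound omitted for $N=4$. We shall show that the contribution of $\omega_N$ and $b$ has size $O(N^{-\delta})$ for some $\delta>0$. This proves the theorem. From now on $N$ is fixed, $K_j$ is formed with $\omega_N$, and $d\mu=|\omega_N|\,dv$.

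\subsection{Summation over scales}
Fix integers $L\ge50N$ and $1\le s\le2L$. For $z\in\bigcup Q$, write $j=j(z):=i(z)+s$. Let $c(z,v)\in\{0,1\}$ and $n(z,v)\in\{-1,0,\dots,L\}$ be measurable. We call the families
\begin{align*}
 G_z&=\int c(z,v)\,(k_{j,v}-k^L_{j,v})(\cdot-z)\,\omega_N(v)\,dv,\\
 G_z&=\int c(z,v)\,(k^L_{j,v}-k^{n(z,v)}_{j,v})(\cdot-z)\,\omega_N(v)\,dv
\end{align*}
\emph{fine} and \emph{coarse}, respectively. Put $d\nu=|b|\,dz$ and $\Psi_j(z)=2^{-2j}(1+2^{-j}|z|)^{-4}$.

For a fine family and $j(z')\le j(z)=j$, we have
\begin{equation}\label{eq:fine-pair}
 |\langle G_z,G_{z'}\rangle|\lesssim2^{2N}\min\Bigl(1,\frac{2^{j-L}}{|t-t'|}\Bigr)\Psi_j(z-z').
\end{equation}
The first bound follows from $|G_z|\lesssim2^N\Psi_j(\cdot-z)$. For the second, expand $k_{j,v}-k^L_{j,v}=\sum_{l>L}d^l_{j,v}$ in both factors, and use Lemma~\ref{lem:pair} and $|\omega_N|\le2^N$. Integration in $v'$ gives $O(2^{-l'})$. Integration over $|v|\le1$ gives
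\[
 O\bigl(2^{j-l}|t-t'|^{-1}(1+2^{-j}|z-z'|)^{-4}\bigr).
\]
It remains to sum over $l'>L$ and the three admissible values of $l$.

\begin{lem}\label{lem:sum}
Let $(G_z)$ be a fine or a coarse family. Suppose that
\begin{equation}\label{eq:single}
 \Bigl\|\int_{\{j(z)=j\}}a(z)G_z\,d\nu(z)\Bigr\|_2^2\le A\int_{\{j(z)=j\}}|a|^2\,d\nu
\end{equation}
for all $j$ and $a$. Then $\sup_J|\int_{\{j(z)\ge J\}}G_z\,b(z)\,dz|$ has size
\[
 O\bigl([L^3(A+2^{-L/2})]^{c_0}\bigr),\qquad c_0:=\frac1{pr'} .
\]
\end{lem}

\begin{proof}
If $j'=j(z')\le j(z)-4L=j-4L$, then
\[
 |\langle G_z,G_{z'}\rangle|\lesssim2^{-L/2}\Psi_j(z-z').
\]
For a fine family this follows from \eqref{eq:fine-pair}, because the time supports are disjoint unless $|t-t'|\gtrsim2^j$. For a coarse family, $G_{z'}$ has mean zero, $|G_{z'}|\lesssim2^L\Psi_{j'}(\cdot-z')$, and $|\nabla G_z|\lesssim2^{2L-j}\Psi_j(\cdot-z)$, with arbitrary polynomial decay in both bounds. This gives the factor $2^{3L+j'-j}$.

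Let $\tilde a$ equal $|Q|^{-1}\int_Q|a|\,d\nu$ on each $Q$. Then $\|\tilde a\|_2^2\lesssim\int|a|^2d\nu$, and for $z\in Q$,
\[
 \int_{\{j(z')\le j(z)\}}\Psi_{j(z)}(z-z')|a(z')|\,d\nu(z')\lesssim\inf_QM\tilde a .
\]
For pairs of scales less than $4L$ apart, use \eqref{eq:single} and Cauchy--Schwarz. Altogether,
\begin{equation}\label{eq:all-scales}
 \Bigl\|\int aG_z\,d\nu\Bigr\|_2^2\lesssim L(A+2^{-L/2})\int|a|^2\,d\nu .
\end{equation}

For each $Q$, choose a cube $Q^\ast\supset2^{s+L+3}Q$ of side $2^{s+L+5}\ell(Q)$ from one of the nine shifted dyadic grids. We treat each grid separately. The \emph{depth} of $Q$, and of its points, is the number of distinct chosen cubes that contain $Q^\ast$. By \eqref{eq:CZ}, $\sum_Qw(Q^\ast)\lesssim2^{6L}$. Hence the set $E=\{\sum_Q\one_{Q^\ast}>2^{7L}\}$ satisfies $w(E)\lesssim2^{-L}$. By \eqref{eq:kernel-weight} and \eqref{eq:W}, the function
\[
 U:=\sum_Q\one_{(Q^\ast)^c}\int_Q|G_z|\,d\nu(z)
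\]
satisfies $\|U\|_{L^1(w)}\lesssim2^{-L}$.

The cubes $Q^\ast$ containing a given point are nested. Among them, a lower bound on the scale is the same as an upper bound on the depth. Outside $E$, our function is therefore at most $2U+V(b/|b|)$, where
\[
 V(a):=\max_{D\le2^{7L}}\Bigl|\int_{\{\operatorname{depth}\le D\}}aG_z\,d\nu\Bigr|.
\]
By \eqref{eq:all-scales} and Rademacher--Menshov, $\|V(a)\|_2^2\lesssim L^3(A+2^{-L/2})\int|a|^2d\nu$. By \eqref{eq:kernel-weight} and \eqref{eq:W}, $\|V(a)\|_{L^1(w^r)}\lesssim\int|a|\W^rd\nu$. Linearize the maximum and interpolate with change of measure. Since $2-p=1/r$ and $p-1=1/r'$, we obtain
\[
 \|V(a)\|_{L^p(w)}^p\lesssim[L^3(A+2^{-L/2})]^{1/r'}\int|a|^p\,\W\,d\nu .
\]
Together with \eqref{eq:CZ}, this proves the lemma.
\end{proof}

\subsection{Large separations}
Let $s>100N$, put $L=\lceil s/2\rceil$, and split $k_{j,v}=k^L_{j,v}+(k_{j,v}-k^L_{j,v})$. If $z_Q$ is the center of $Q$ and $z\in Q$, then
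\[
 |k^L_{j,v}(\cdot-z)-k^L_{j,v}(\cdot-z_Q)|\lesssim2^{L-s}\Phi^L_{j,v}(\cdot-z).
\]
Since $\int b_Q=0$, the first terms, summed absolutely over $Q$, have $L^1(w)$ norm $O(2^{L-s})$.

The second terms form a fine family with $c=1$. Apply Schur's test and \eqref{eq:fine-pair} at one scale. The pairs with $|t-t'|>2^{j-L/2}$ contribute $O(2^{2N-L/2})$. So do the other pairs, because they lie in a strip of width $2^{j-L/2+1}$ and the cubes involved have side $2^{j-s}$. Thus \eqref{eq:single} holds with $A\lesssim2^{-L/3}$. By Lemma~\ref{lem:sum}, the separations $s>100N$ together contribute a function of size $O(2^{-cN})$, where $c>0$ depends only on $r$.

\subsection{Heavy tubes and the fine part}\label{subsec:fine}
From now on
\[
 L=100N,\qquad 1\le s\le L,\qquad \Lambda=N^{5+3/c_0}.
\]
The cancellation of the atoms is no longer needed. By Lemma~\ref{lem:sum},
\begin{equation}\label{eq:negligible}
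 \text{a family satisfying \eqref{eq:single} with }A\lesssim N^2/\Lambda\text{ contributes size }O(N^{-3}).
\end{equation}
We first treat $h:=b\one_{\{|b|>2^m\}}$. All coefficients $c(z,v)$ below include the factor $\one_{\{h(z)\ne0\}}$.

Let $\mathcal F$ consist of the following intervals $I$ of positive $\mu$-measure, each with a parameter $l_I\ge0$.
\begin{itemize}
\item The dyadic intervals of length $2^{-l}$, $l\in\{0,m,2m,\dots,L\}$, with $l_I=l$.
\item For each integer $k$ with $0\le k\le N$, the components $I$ of $\{M\omega_N>2^k\}\subset\R$ such that $2^m|I|\le1$, with $2^{-l_I}=2^m|I|$. Here $M$ is uncentered.
\end{itemize}
Each $v$ belongs to $O(N)$ members of $\mathcal F$. Call $z+T_v(j,l_I)$ \emph{heavy} if $v\in I\in\mathcal F$ and
\[
 \langle b\rangle_{z+T_v(j,l_I)}>\Lambda/\mu(I).
\]
For fixed $I$, these tubes are comparable to translates of dilates of one parallelogram. The associated maximal function of $w$ is $O(W_v)$ for every $v\in I\cap[-1,1]$. Hence the union $E$ of all heavy tubes satisfies
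\[
 w(E)\lesssim\frac1\Lambda\sum_{I\in\mathcal F}\int|b|\int_IW_v\,d\mu(v)\,dz\lesssim\frac N\Lambda .
\]

Let $j_0(z,v)$ be the maximum of $i(z)$ and of all $j$ for which some $z+T_v(j,l_I)$ is heavy. If $i(z)<j\le j_0(z,v)$, then $k_{j,v}(\cdot-z)$ is supported in $E$. The terms with $j_0<j\le j_0+m$, summed absolutely, have $L^1(w)$ norm at most a constant times
\begin{equation}\label{eq:transition}
 m\iint|h|W_v\,d\mu(v)\,dz .
\end{equation}
Call $(z,v,j)$ \emph{active} if $j_0(z,v)+m<j\le i(z)+L$. Only active triples remain. We again split $k_{j,v}$ into $k^L_{j,v}$ and $k_{j,v}-k^L_{j,v}$, and begin with the second term.

\begin{lem}\label{lem:fine}
For each $s$, the fine family in which $c(z,v)$ selects the active triples satisfies \eqref{eq:single} with $A\lesssim N\Lambda2^{-m}\lesssim N^2/\Lambda$.
\end{lem}

\begin{proof}
Fix $j$. We have $G_z=(1-P_{j-L})U_z$, where $U_z=\int c(z,v)k_{j,v}(\cdot-z)\omega_N(v)\,dv$. Group the points $z$ according to time intervals of length $2^{j-m}$. By \eqref{eq:fine-pair}, pairs of distinct nonadjacent groups contribute $O(2^{2N+m-L})$ to $A$. By Cauchy--Schwarz and the $L^2$ boundedness of $P_{j-L}$, it remains to estimate one group, with $U_z$ in place of $G_z$. By Schur's test, it suffices to prove, for active $(z,v,j)$, that
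\begin{equation}\label{eq:fine-schur}
 \int_{\substack{j(z')=j\\|t-t'|\le2^{j-m}}}\bigl\langle|k_{j,v}|(\cdot-z),|K_j|(\cdot-z')\bigr\rangle\,d\nu(z')\lesssim N\Lambda2^{-m}.
\end{equation}

With $\eta=x'-x-v(t'-t)$, the integrand is at most a constant times
\[
 2^{-3j}\int_{2^{j-4}\le|u|\le2^j}|\omega_N(v-\eta/u)|\,du\lesssim2^{-2j}D(\eta)\one_{\{|\eta|\le2^{j+1}\}},
\]
where $D(\eta)$ is the average of $|\omega_N|$ over the interval with center $v$ and radius $2^{4-j}|\eta|$. If $D(\eta)>2^k$, this interval lies in the component $I^k$ of $\{M\omega_N>2^k\}$ that contains $v$. Therefore
\[
 D(\eta)\lesssim1+\sum_{k=0}^N2^k\one_{\{|\eta|\le2^j|I^k|\}},
\]
where a term is omitted if there is no such component. We also have $2^k|I^k|\le2\mu(I^k)\lesssim1$.

The cubes involved have side at most $2^{j-m}$, so the term $1$ contributes $O(2^{-m})$. For the $k$th term, consider the box
\[
 \{z':|t'-t|\le2^{j-m},\ |\eta|\le2^j|I^k|\}.
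\]
If $2^m|I^k|\le1$, this box is $z+T_v(j-m,l_{I^k})$. It is not heavy because $j-m>j_0$, so its mass is $O(2^{2j-m}|I^k|\Lambda/\mu(I^k))$. Otherwise both of its sides exceed those of the cubes, and the relevant mass is $O(2^{2j-m}|I^k|)$. In either case the mass is $O(\Lambda2^{2j-m-k})$. This proves \eqref{eq:fine-schur}.
\end{proof}

\subsection{The coarse part}
Divide the integers into consecutive blocks of length $L$. Let $h^{[z]}$ be the restriction of $h$ to the points $z'$ for which $i(z')$ and $i(z)$ lie in the same block. Let $I_l(v)$ be the dyadic interval of length $2^{-l}$ that contains $v$. For $l\in\{m,2m,\dots,L\}$, set
\[
 \tau_l(v):=\frac1{\Lambda\,\mu(I_{l-m}(v))},\qquad
 \kappa_l(z,v):=\sup\bigl\{j:\langle h^{[z]}\rangle_{z+T_v(j,l)}>\tau_l(v)\bigr\}.
\]
For an active triple, let $n=n(z,v,j)$ be the largest such $l$ with $j\le\kappa_l(z,v)$. Put $n=-1$ if there is none. We split
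\[
 k^L_{j,v}=(k^L_{j,v}-k^n_{j,v})+k^n_{j,v}.
\]

\medskip
\noindent\emph{Tubes of low density.}
For fixed $s$, the first terms form a coarse family. Fix $j$ and write $k^L_{j,v}-k^n_{j,v}=\sum_{n<l\le L}d^l_{j,v}$. Fix $0\le l\le L$, and let $l^+$ be the least positive multiple of $m$ with $l^+\ge l$. If $n(z,v,j)<l$, then $j>\kappa_{l^+}(z,v)$. Since $l^+-m\le l$,
\[
 \langle h^{[z]}\rangle_{z+T_v(j,l^+)}\le\tau_{l^+}(v)\le\frac1{\Lambda\,\mu(I_l(v))}.
\]
All points with $j(z)=j$ have the same function $h^{[z]}$.

Apply Schur's test on the set of these pairs $(z,v)$, with the measure $|h|\,dz\,d\mu$. By Lemma~\ref{lem:pair}, the inner products are $O((1+2^l|v-v'|)^{-4}\Phi^l_{j,v'}(z-z'))$. By \eqref{eq:cover}, the Schur integral is at most a constant times
\[
 \frac1\Lambda\int\frac{(1+2^l|v-v'|)^{-4}}{\mu(I_l(v'))}\,d\mu(v')\lesssim\frac1\Lambda .
\]
Summing the norms over $l$ gives \eqref{eq:single} with $A\lesssim N^2/\Lambda$. By \eqref{eq:negligible}, these terms and those of Lemma~\ref{lem:fine}, summed over $s$, have size $O(N^{-2})$.

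\medskip
\noindent\emph{The main terms.}
Fix $v$, a level $l\in\{m,2m,\dots,L\}$, and a block. For $z$ with $i(z)$ in this block, let $\mathcal J(z)$ be the set of $j$ for which $(z,v,j)$ is active and $n(z,v,j)=l$. This is an interval, since $n$ is nonincreasing in $j$. We apply Lemma~\ref{lem:one} to the restriction of $h$ to the block, with $\tau=\tau_l(v)$. Its second hypothesis holds with $\kappa=\kappa_l(z,v)$.

For the first hypothesis, let $j\in\mathcal J(z)$. The tube $z+T_v(j-m,l-m)$ has the same width as $T_v(j,l)$, and it is not heavy because $j-m>j_0$. Hence
\[
 \langle b\rangle_{z+T_v(j-m,l-m)}\le\frac\Lambda{\mu(I_{l-m}(v))}=\Lambda^2\tau_l(v).
\]
By \eqref{eq:cover}, the first hypothesis holds with $K=\Lambda^2$.

Now sum over the blocks and the $L/m=100m$ levels, and integrate in $v$. The main terms, together with \eqref{eq:transition}, have $L^1(w)$ norm at most a constant times
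\begin{equation}\label{eq:cost}
 m\log^2N\iint|h|W_v\,d\mu(v)\,dz\lesssim m^{1-\beta}N^{-\alpha}\log^2N .
\end{equation}
Here we used $|\omega_N|\lesssim N^{-\alpha}\gamma$ and $|h|\lesssim m^{-\beta}|b|\log^\beta(e+|b|)$, followed by \eqref{eq:W} and \eqref{eq:CZ}.

\subsection{Small amplitudes and completion of the proof}
It remains to treat the separations $s\le L$ for $b\one_{\{|b|\le2^m\}}$. For $B=2,4,\dots,m$, now let $h=b\one_{\{2^{B/2}<|b|\le2^B\}}$, with the lower bound omitted for $B=2$. Define $h^{[z]}$ as before, and set
\[
 \kappa(z,v):=\sup\bigl\{j:\langle h^{[z]}\rangle_{z+T_v(j,\infty)}>1/\Lambda\bigr\}.
\]

For the terms with $j\le\kappa(z,v)$, apply Lemma~\ref{lem:one} on each block with $l=\infty$, $\tau=1/\Lambda$, and $K=2^B\Lambda$. This gives the bound
\[
 B\log^2N\iint|h|W_v\,d\mu(v)\,dz
\]
in $L^1(w)$. Since $B|h|\lesssim m^{1-\beta}|h|\log^\beta(e+|h|)$, the sum over $B$ is again bounded by the right side of \eqref{eq:cost}.

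For the other terms, fix $s$ and put $c(z,v)=\one_{\{h(z)\ne0,\ j>\kappa(z,v)\}}$. Let $U_z$ be as in the proof of Lemma~\ref{lem:fine}. Then $\|U_z\|_1\lesssim1$, while \eqref{eq:cover} gives $\int_{\{j(z)=j\}}|U_z|\,d\nu(z)\lesssim1/\Lambda$. By Cauchy--Schwarz, the coarse family $P_{j-L}U_z$ and the fine family $(1-P_{j-L})U_z$ both satisfy \eqref{eq:single} with $A\lesssim1/\Lambda$. By \eqref{eq:negligible}, their sum over $s$ and $B$ has size $O(N^{-1})$.

The whole contribution of $\omega_N$ and $b$ therefore has size
\[
 O\bigl(N^{-1}+N^{(1-\beta-2\alpha)/2}\log^2N\bigr).
\]
This is summable over $N=4,16,64,\dots$ when $2\alpha+\beta>1$. Theorem~\ref{thm:FS} and Theorem~\ref{thm:main}(1) follow. \qed

\section{Sharpness of the exponents}\label{sec:lower}

For each large prime $H$, we construct a kernel whose height has logarithm $O(H^2\log H)$ and a test function whose height has logarithm $O(H\log H)$. The weighted weak-type quotient will be at least $H^{1-\delta}$, with $\delta>0$ arbitrarily small. Implicit constants do not depend on $H$. Congruences are modulo $1$, and $\|\cdot\|$ denotes distance to $\mathbb Z$.

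\subsection{Directions and bands}
Set
\begin{gather*}
 R=H^{2H},\qquad \varepsilon=H^{-10},\qquad H'=\frac{H+1}2,\\
 c_i=H^6+i,\qquad t_k=\frac{H'}H(1-kH^{-6}),\qquad 1\le i,k\le H .
\end{gather*}
All $t_k$ equal $\frac12+O(1/H)$, and they are $\frac12H^{-6}$-separated. Direct multiplication gives
\begin{equation}\label{eq:times}
 c_it\equiv\frac{H'(i-k)}H+O(H^{-4})\qquad\text{if }\|t-t_k\|\le3\varepsilon .
\end{equation}

For a word $a=(a_1,\dots,a_k)\in\{1,\dots,H\}^k$, $k\le H$, define
\[
 v_a:=\sum_{i=1}^kR^{-i}c_ia_i,\qquad \varphi_a(t,x):=R^k(x-tv_a)\pmod 1 .
\]
We write $a|i$ for the prefix of length $i$. Then $0\le v_a-v_{a|i}\le3H^7R^{-i-1}$. If two words first differ in the $i$th letter, their slopes differ by at least $R^{-i}$. Let $\omega_H$ be the uniform probability density on the union of the intervals $[v_a,v_a+R^{-H-1}]$ over all words of length $H$. Then
\begin{equation}\label{eq:omegaH}
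 \operatorname{supp}\omega_H\subset[H^6/R,\,4H^7/R],\qquad \log\|\omega_H\|_\infty\lesssim H^2\log H .
\end{equation}

For an integer $e$, let $A^-(e)\subset A^+(e)$ be the arcs of $\R/\mathbb Z$ centered at $H'e/H$ with lengths $\frac1H(1-\frac3H)$ and $\frac1H(1+\frac1H)$. For $0\le q<H^H$, write $q=\sum_{i=1}^He_i(q)H^{H-i}$ in base $H$. Call $(q,k)$ \emph{admissible} if $H/2\le k\le H$ and $5\le e_k(q)\le H-6$. Its \emph{window} is the time interval $|t-t^\ast|\le3\varepsilon$, where $t^\ast=q+t_k$. The windows are pairwise disjoint.

Fix an admissible pair, and write $e_i=e_i(q)$. An \emph{axis} is a line $x=y_0+v_a(t-t^\ast)$, where $a$ has length $k-1$, $y_0\in[0,1]$, and
\[
 \varphi_{a|i}(t^\ast,y_0)\in A^-(e_i)\quad(i<k),\qquad
 R^k(y_0-t^\ast v_a)\equiv\frac{H'(e_k-3)}H .
\]
Let $\xi=R^k(x-y_0-v_a(t-t^\ast))$ be the normalized signed distance to the axis. Its \emph{band} is the set $\{|t-t^\ast|\le3\varepsilon,\ |\xi|<1/2\}$. Its \emph{core} is the set $\{|t-t^\ast|\le\varepsilon,\ |\xi|\le1/(4H)\}$. Let $G$ be the union of all cores over all admissible pairs.

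\begin{lem}\label{lem:bands}
Let $z$ belong to a band with data $(q,k,a)$, and let $a'$ be a word.
\begin{enumerate}
\item For $i<k$, the phase $\varphi_{a|i}(z)$ is within $O(H^{-3})$ of $A^-(e_i)$.
\item If $a'$ first differs from $a$ in a letter $i<k$, then $\varphi_{a'|i}(z)$ has distance at least $\frac12H^{-2}$ from $A^+(e_i)$.
\item If $a'$ extends $a$ and has length at least $k$, then $\varphi_{a'|k}(z)\equiv H'(e_k-3)/H+\xi+O(H^{-3})$.
\end{enumerate}
The bands are pairwise disjoint, and $|G|\gtrsim\varepsilon H^H$.
\end{lem}

\begin{proof}
For $i<k$, the phase $\varphi_{a|i}$ varies by $O(1/R)$ on the band. This proves (1).

In (2), the two phases differ by $(a_i'-a_i)c_it$. Since $H$ is prime, \eqref{eq:times} shows that this is congruent to a nonzero multiple of $1/H$, up to $O(H^{-3})$. Hence $\varphi_{a'|i}(z)$ has distance at least $\frac1{2H}(1+\frac3H)-O(H^{-3})$ from the center of $A^+(e_i)$.

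For (3), write $\varphi_{a'|k}(z)=R^k(x-tv_a)-a_k'c_kt$ and use \eqref{eq:times} with $i=k$.

By (1) and (2), bands in one window with different words are disjoint. Axes with the same word are parallel and $R^{-k}$-separated, so their bands are also disjoint.

For a fixed word, the last condition on $y_0$ defines a progression of step $R^{-k}$. Impose the other conditions in increasing order of $i$. Each retains a proportion at least $\frac1H(1-\frac4H)$. Summing over the $H^{k-1}$ words, we find $\gtrsim R^k$ axes. Thus each of the $\gtrsim H^{H+1}$ admissible pairs contributes measure $\gtrsim\varepsilon/H$ to $G$.
\end{proof}

\subsection{The test functions}
Let $\mathcal B$ be the set of $u\in[0,1)$ for which the fractional part of $R^lu$ is less than $H^{-12}$ for all $0\le l<H$. Since $H^{12}$ divides $R$, we have $|\mathcal B|=H^{-12H}$. Define
\[
 f_H(t,x):=\one_{[-1,2]}(x)\sum_{0\le q<H^H}\frac{\one_{\mathcal B}(t-q)}{|\mathcal B|}\prod_{i=1}^HH\one_{A^+(e_i(q))}(R^ix).
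\]
Each successive condition on $x$ retains a proportion at most $\frac1H(1+\frac2H)$. Hence
\begin{equation}\label{eq:fH}
 \|f_H\|_1\lesssim H^H,\qquad \|f_H\|_\infty\le H^{13H}.
\end{equation}
Let $\Omega_H$ be the odd kernel given by $\Omega_H(\pm\theta_v)=\pm(1+v^2)\omega_H(v)$.

\begin{lem}\label{lem:large}
Let $z$ belong to a core with data $(q,k,a)$, and put $\rho=H^{H-k}$. Then
\[
 \int_{1/4<|y|<5\rho}\frac{\Omega_H(y/|y|)}{|y|^2}f_H(z-y)\,dy\ge\frac H4,
 \qquad M_{\Omega_H}f_H(z)\ge\frac H{13}.
\]
\end{lem}

\begin{proof}
Write $z=(t,x)$ and $z-y=(t',x')$, where $x'=x-(t-t')v$. In these variables the singular integral has the measure $(t-t')^{-1}\omega_H(v)\,dt'\,dv$. Suppose that $t'\in q'+\mathcal B$, where $0\le q'<H^H$, and that $v$ lies in the interval of the word $a'$. Then
\begin{equation}\label{eq:persist}
\begin{aligned}
 R^ix'&\equiv\varphi_{a'|i}(z)+\sum_{i'\le i}c_{i'}a'_{i'}R^{i-i'}t'-(t-t')R^i(v-v_{a'|i})\\
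 &\equiv\varphi_{a'|i}(z)+O(H^{-4}).
\end{aligned}
\end{equation}

If $|y|<5\rho$, admissibility implies that $q'$ and $q$ have the same first $k-1$ digits. Suppose also that $f_H(t',x')\ne0$. Lemma~\ref{lem:bands}(2) forces $a'$ to extend $a$. Lemma~\ref{lem:bands}(3) then forces $e_k(q')=e_k(q)-3$, since $|\xi|\le1/(4H)$. Thus every nonzero contribution has $2\rho<t-t'<4\rho$.

Conversely, let $a'$ extend $a$. Choose the first $k$ digits of $q'$ as above. For $i>k$, choose $e_i(q')$ so that $\|\varphi_{a'|i}(z)-H'e_i(q')/H\|\le1/(2H)$. By Lemma~\ref{lem:bands} and \eqref{eq:persist}, $f_H(t',x')=H^H/|\mathcal B|$ for all $t'\in q'+\mathcal B$. The slopes whose words extend $a$ have $\omega_H$-measure $H^{1-k}$. Consequently,
\[
 \iint_{\{2\rho<t-t'<4\rho\}}f_H(t',x')\,\omega_H(v)\,dt'\,dv\ge H\rho .
\]
Both estimates follow. For the second, use $dy=|t-t'|\,dt'\,dv$ and the radius $5\rho$.
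\end{proof}

\subsection{The weight}
Fix $0<\vartheta<1$. Constants may now depend on $\vartheta$. Let $Y\subset\R$ be the union of the intervals $[q+t_k-\varepsilon,q+t_k+\varepsilon]$ over all $0\le q<H^H$ and $1\le k\le H$. Put $d_0=R^{-H/4}$ and
\[
 F(t):=\Bigl(\frac{M\one_Y(t)}H\Bigr)^\vartheta,\qquad
 \zeta(t):=\Bigl(1+\frac{\operatorname{dist}(t,Y)}{d_0}\Bigr)^{-\vartheta}.
\]
Let $\chi:=(1+H|\xi|)^{-\vartheta}$ on each band and $\chi:=0$ elsewhere. Define
\[
 w_H:=\zeta\chi+F .
\]
The function $F$ is an $A_1(\R)$ weight, and $F\gtrsim H^{-\vartheta}$ on the windows. The times in the support of $f_H$ are at distance at least $1/4$ from the windows and from $Y$. Therefore
\begin{equation}\label{eq:wH}
 w_H\gtrsim1\ \text{ on }G,\qquad w_H\lesssim\varepsilon^\vartheta\ \text{ on }\operatorname{supp}f_H .
\end{equation}
Moreover, $w_H\le2$, and $w_H\to0$ uniformly in $x$ as $|t|\to\infty$.

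\begin{lem}\label{lem:weight}
For almost every $z$ there is a set $V(z)\subset[H^5/R,H^8/R]$ with $\int_{V(z)}\omega_H\le1/H$ such that
\[
 M^{\theta_v}w_H(z)\lesssim\bigl(1+H\one_{V(z)}(v)\bigr)w_H(z),\qquad |v|\le1 .
\]
\end{lem}

\begin{proof}
The average of $(1+H|\xi|)^{-\vartheta}$ over an interval is at most a constant times its infimum there. This has the following consequence for a segment whose times lie in one window.
\begin{itemize}
\item If the segment is contained in one band, the average of $\chi$ over it is $O(\inf\chi)$, with the infimum taken over the segment.
\item Otherwise the average is $O(H^{-\vartheta})$. Indeed, each intersection of the segment with a band then has an endpoint where $|\xi|=1/2$.
\end{itemize}
Applied to vertical segments, this shows that the maximal function of $w_H$ in the variable $x$ is $O(w_H)$. It therefore suffices to bound the averages of $w_H$ over segments of slope $v$ centered at $z=(t,x)$. Since $F\in A_1$, only $\zeta\chi$ needs attention. Since $\zeta\chi\lesssim HF$, its averages are always $O(HF(t))$. We show that they are $O(w_H(z))$ unless $v$ belongs to one of two small sets. Let $[t-d,t+d]$ be the time interval of the segment.

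\smallskip
\noindent\emph{Short segments.}
Let $d\le\varepsilon/2$. On the part of a window where $|t'-t^\ast|\ge2\varepsilon$, we have $\zeta(t')\le H^{-\vartheta}$ and hence $\zeta\chi\lesssim F$. We may thus assume that the times of the segment lie in one window. By the observation above, we may further assume that the segment lies in one band, necessarily the band of $z$. Let $(q,k,a)$ be its data.

If $d\le d_0$, then $\zeta$ is essentially constant on the segment, and the average is $O(\zeta(t)\chi(z))$. If $d>d_0$, then $|v-v_a|\le R^{-k}/d_0\le R^{-H/4}$. We put these slopes in $V(z)$. Their $\omega_H$-measure is at most $H^{-H/5}$.

\smallskip
\noindent\emph{Trapped lines.}
Let $d>\varepsilon/2$. Say that the line is \emph{trapped} in a window if, throughout that window, it stays in the part $|\xi|\le1/4$ of one band. If the line is not trapped in a window, the time integral of $\chi$ over that window is $O(H^{-\vartheta}\varepsilon)$. Every window met by the segment lies in $[t-13d,t+13d]$. The untrapped windows therefore contribute $O(MF(t))=O(F(t))$ to the average.

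If the line is trapped in a band with data $(q,k,a)$, then $|v-v_a|\le H^{10}R^{-k}$. It follows that
\begin{equation}\label{eq:trapped}
 \varphi_{a|i}\text{ varies by }O(H^{10}/R)\text{ per unit time along the line},\qquad i<k .
\end{equation}

For each $q$, the line is trapped for at most one $k$. Suppose that it is trapped with data $(q,k,a)$ and $(q,k',a')$, where $k<k'$. Then $|v_a-v_{a'}|<R^{1-k}$, so $a'$ extends $a$. By Lemma~\ref{lem:bands}(1), in the window of $k'$ the phase $\varphi_{a'|k}$ is within $O(1/H)$ of $H'e_k/H$. By Lemma~\ref{lem:bands}(3), in the window of $k$ it is within $\frac14+O(H^{-3})$ of $H'(e_k-3)/H$. These two points are $\frac12-\frac3{2H}$ apart, which contradicts \eqref{eq:trapped}.

\smallskip
\noindent\emph{Long segments.}
Let $d\ge1/10$. If the segment meets a window belonging to $q$, then $[t-2d,t+2d]$ contains all $H$ intervals of $Y$ belonging to $q$. At most one window per $q$ traps the line. The trapped windows therefore contribute at most a constant times
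\[
 \frac{|Y\cap[t-2d,t+2d]|}{Hd}\lesssim\frac{M\one_Y(t)}H\le F(t).
\]

\smallskip
\noindent\emph{Intermediate segments.}
Let $\varepsilon/2<d<1/10$. We put in $V(z)$ all slopes for which the line is trapped in a window within distance $1/10$ of $t$. If there is such a window, then $t$ determines $q$, and $\|t\|\ge1/3$. By \eqref{eq:trapped} and Lemma~\ref{lem:bands}(1), the word of the trapping band satisfies
\[
 \varphi_{a|i}(z)\in A^+(e_i(q)),\qquad i\le H/4 .
\]
If $v\in\operatorname{supp}\omega_H$, then the word of $v$ has these same prefixes.

Since $c_{i+1}t-c_it=t$, one of any two consecutive indices satisfies $\|c_it\|\ge1/6$. Increasing $a_i$ by one changes $\varphi_{a|i}(z)$ by $-c_it$. For such an index, and given the earlier letters, two consecutive values of $a_i$ cannot both be allowed. Hence at most $2H/3$ values are allowed. The $\omega_H$-measure of these slopes is at most $(2/3)^{H/9}$, which completes the proof.
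\end{proof}

\subsection{Completion of the proof}
Suppose that $2\alpha+\beta<1$. Choose $\delta>0$ and $0<\vartheta<1$ so that
\begin{equation}\label{eq:exponents}
 2\alpha+\beta+\delta+10(1-\vartheta^2)<1 .
\end{equation}
Let $H_1<H_2<\cdots$ be a rapidly increasing sequence of large primes for which the intervals $[H^5/R,H^8/R]$ are pairwise disjoint. We use the subscript $n$ for the objects built from $H_n$. Put
\[
 \Omega:=\sum_n\pm H_n^{-2\alpha-\delta}\,\Omega_{H_n},\qquad \lambda_n:=\frac{H_n^{1-2\alpha-\delta}}{20}.
\]
By \eqref{eq:omegaH}, in the slope variable
\begin{equation}\label{eq:gamma}
 |\Omega|\log^\alpha(e+|\Omega|)\lesssim\sum_nH_n^{-\delta}(\log H_n)^\alpha\,\omega_{H_n}.
\end{equation}
Thus $\Omega$ is odd and belongs to $L(\log L)^\alpha$. The summands have disjoint supports, so Lemma~\ref{lem:large} gives $M_\Omega f_{H_n}>\lambda_n$ on $G_n$.

For $T_\Omega^\ast$, choose the signs and the primes inductively. The truncated integral in Lemma~\ref{lem:large} is linear in the kernel. Once the first $n-1$ summands are fixed, one of the two signs makes the integral for the first $n$ summands at least $5\lambda_n$ in absolute value on half of $G_n$. Take the later primes so large that all later summands contribute at most $\lambda_n$. This is possible because $f_{H_n}$ is bounded and the radii lie in a fixed compact subset of $(0,\infty)$. The integral is a difference of two truncations, so $T_\Omega^\ast f_{H_n}>\lambda_n$ on at least half of $G_n$.

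Next choose translations $z_n$ in the time direction and set
\[
 \widetilde w:=\sum_n2^{-n}w_{H_n}(\cdot-z_n),\qquad w:=\widetilde w^{\,\vartheta}.
\]
By Lemma~\ref{lem:weight}, \eqref{eq:gamma}, and the disjointness of the intervals of slopes, $\mathcal Nw_{H_n}\lesssim w_{H_n}$ uniformly in $n$. Hence $\mathcal N\widetilde w\lesssim\widetilde w$. This says that $w\in A_1^\alpha(\Omega)$, with $r=1/\vartheta$.

Each $w_{H_n}$ tends to zero as $|t|\to\infty$. We may therefore take the $z_n$ so far apart that, by \eqref{eq:wH},
\[
 w\gtrsim2^{-n\vartheta}\ \text{ on }z_n+G_n,\qquad
 w\lesssim2^{-n\vartheta}\varepsilon_n^{\vartheta^2}\ \text{ on }z_n+\operatorname{supp}f_{H_n}.
\]
Suppose that \eqref{eq:main} holds for either operator. Apply it to $f_{H_n}(\cdot-z_n)$ at the level $\lambda_n$. By Lemma~\ref{lem:bands} and \eqref{eq:fH},
\[
 \varepsilon_n\lesssim H_n^{2\alpha+\delta-1}(H_n\log H_n)^\beta\,\varepsilon_n^{\vartheta^2}.
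\]
Since $\varepsilon_n=H_n^{-10}$, this contradicts \eqref{eq:exponents} as $n\to\infty$. Theorem~\ref{thm:main}(2) is proved. \qed

\end{document}
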